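\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\cH{\mathcal{H}}
\def\cD{\mathcal{D}}
\def\e{\epsilon}
\def\pcs{P_c^\sharp}
\def\z{\noindent}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Resonance Theory for Schr\"odinger Operators:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short time dependent proof is given of the theorem of Costin and Soffer on
the decay of a perturbed embedded or threshold eigenstate. The amplitude of the
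eigenstate obeys a convolution equation. Once its kernel is cut at the lifetime
of the state, the theorem follows from Neumann series and two elementary
inequalities. All regularity exponents are treated together, and the remainder
is bounded uniformly in time and in the coupling. Examples show that the
remainder bounds as originally stated need correction if they are to be uniform.
\end{abstract}

\section{Introduction and results}

\subsection{General remarks}

A small perturbation usually destroys an embedded eigenvalue. The eigenstate
then decays like $e^{-\Gamma t}$ for a long time, and eventually at a slower,
dispersive rate. For dilation analytic Hamiltonians a precise form of this
picture is due to Hunziker \cite{Hn}. Orth \cite{Or} worked without analyticity
and located the resonance by a real fixed point equation. Soffer and Weinstein
\cite{SW} described the whole solution, assuming local decay faster than
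$t^{-2}$ for the unperturbed dynamics and a width $\Gamma$ of the order of the
square of the coupling $\e$; see also Merkli and Sigal \cite{MS}.

Costin and Soffer \cite{CS} relaxed both assumptions. They need only local decay
$t^{-1-\eta}$ with $\eta>0$. They allow any $\Gamma>0$ if $\eta>1$, and
$\Gamma\gg\e^{2/(1-\eta)}$ if $\eta<1$. Their proof starts from the reduction of
\cite{SW}, which rests on weighted bounds for functions of the Hamiltonians and
for an auxiliary operator $\tilde g_\Delta(H)$, proved in the appendices of that
paper. It continues by Laplace inversion, with separate arguments for
intermediate times, for long times, and for $\eta>1$.

Later work, such as \cite{CGH,JN,CJN} and recently \cite{AP}, is mainly concerned
with the survival amplitude and proceeds through the resolvent. In particular,
\cite{JN,CJN} bound the error in the exponential law uniformly in time, with no
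lower bound on $\Gamma$. We know of no other proof of the full theorem of
\cite{CS}, which includes local decay of the solution at the rate $t^{-1-\eta}$.

\subsection{Outline of new results}

We simplify the proof in three ways.

First, the part of the solution far from the resonant energy is written as a
time convolution with a Schwartz kernel. This removes $\tilde g_\Delta(H)$ and
the weighted functional calculus, together with the hypotheses that served them.

Second, the memory kernel in the amplitude equation is cut at $|t|=1/\Gamma$.
The truncated characteristic equation has a complex root, with no analyticity
assumption. Dividing by that root leaves an equation with a small kernel, so no
transform has to be inverted.

Third, one scale of weights covers all times and all $\eta>0$, including
$\eta=1$. The two cases of \cite{CS} become the smallness of a single number.

The proof occupies \S\ref{S3} and \S\ref{S4}, and uses no result of \cite{CS} or
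\cite{SW}. The statement printed in \cite{CS} needs some corrections. They are
listed in \S\ref{further}, and \S\ref{S5} shows that those concerning the
remainder cannot be avoided.

Several ingredients are borrowed. The splitting of the solution and the form of
the expansion come from \cite{SW,CS}, and the idea of factoring out an
approximate root from \cite{CS}. The function $F$ below is the
Feshbach--Liv\v sic self-energy, used as in \cite{Or,JN}. Formula (\ref{P1}) is a
version of the Fourier solution of Sylvester's equation \cite{BDM}.
Lemma~\ref{conv} is a standard type of estimate for slowly decreasing weights,
cf.\ \cite{CNW}. Truncating a heavy tail before inserting an exponential is a
familiar device in large deviation theory \cite{Na}.

\section{Main results}

Let $\cH=L^2(\RR^n)$, with inner product linear in the second argument. Put
$\jb{y}=1+|y|$, fix $\sigma>0$, and let $\cH_\pm$ be the spaces with norms
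$\|u\|_\pm=\|\jb{x}^{\pm\sigma}u\|$. We use only that $\jb{x}\ge1$ is
self-adjoint, so direct sums of such spaces are allowed too. Convolutions are in
time, over $\RR$, and $\theta$ is the Heaviside function. We write
$\hat k(E)=\int e^{iEt}k(t)\,dt$, and $\check h$ for the inverse transform.
Constants do not depend on $\e$, $\Gamma$, $t$ or the initial data.

\subsection{Hypotheses on $H_0$ and $W$}

\z ({\bf H1}) $H_0$ is self-adjoint on $\cD$. It has a simple eigenvalue
$\lambda_0$, with normalized eigenvector $\psi_0$ and projection $P_0$.

\smallskip
\z ({\bf H2}) $\Delta\ni\lambda_0$ is an open interval, and
$0\le g\in C_0^\infty(\RR)$ equals one on $\Delta$. We have $I=P_0+P_1+\pcs$,
where $P_1$ and $\pcs$ are bounded real Borel functions of $H_0$. The function
defining $P_1$ vanishes on an open set $J\supset\operatorname{supp}g$, and the
one defining $\pcs$ has bounded support.

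\smallskip
\z ({\bf H3}) {\em Local decay.} For some $\eta>0$ and $r=1+\eta$,
\begin{equation}\label{LD}
\|e^{-iH_0t}\pcs u\|_-\le C\jb{t}^{-r}\|u\|_+,\qquad t\in\RR .
\end{equation}
(Negative times follow from positive ones by taking adjoints.)

\smallskip
\z ({\bf W1}) $W=W^{(\e)}$ is symmetric on $\cD$, and $H=H_0+\e W$ is
self-adjoint on $\cD$, with $\e>0$.

\smallskip
\z ({\bf W2}) For some real $c$ with $-c\notin\sigma(H_0)$, and $M$ independent
of $\e$,
\begin{equation}\label{W2}
\|\jb{x}^{\sigma}W(H_0+c)^{-1}\jb{x}^{\sigma}\|\le M .
\end{equation}

Put $\omega=\lambda_0+\e(\psi_0,W\psi_0)$ and define $F(z)$, for $\Im z\ne0$, by
\begin{equation}\label{defF}
\big(\psi_0,(z-H)^{-1}\psi_0\big)=\frac1{z-\omega-\e^2F(z)} .
\end{equation}
We show in \S\ref{gamma} that for small $\e$ the boundary values $F(E)=F(E+i0)$
exist on $\Delta$, are continuous and uniformly bounded, and have $\Im F\le0$.
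Hence the equation
\begin{equation}\label{E0}
E_0=\omega+\e^2\Re F(E_0)
\end{equation}
has a solution $E_0=\omega+O(\e^2)$. Fix any such solution and set
\begin{equation}\label{Gam}
\Gamma=-\e^2\Im F(E_0)=O(\e^2),\qquad \omega_*=E_0-i\Gamma .
\end{equation}

\z ({\bf W3}) {\em Resonance condition.} $\Gamma\ne0$.

\smallskip
All estimates are expressed through the weights
\begin{equation}\label{wp}
w_p(t)=\jb{t}^{-p}\jb{\Gamma t}^{p-r},\qquad 0\le p\le r,
\end{equation}
which interpolate between $w_0=\jb{\Gamma t}^{-r}$ and $w_r=\jb{t}^{-r}$. The
small parameter is
\begin{equation}\label{rho}
\rho=\e^2\|w_\eta\|_{L^1}\asymp
\begin{cases}\e^2\Gamma^{\eta-1},&\eta<1,\\
\e^2\log(1/\Gamma),&\eta=1,\\ \e^2,&\eta>1.\end{cases}
\end{equation}
For an initial vector $\Phi_0$ we write
\[
\phi(t)=e^{-iHt}g(H)\Phi_0,\quad a(t)=(\psi_0,\phi(t)),\quad
\phi_d(0)=\pcs\phi(0),\quad
N=\sup_t\,\jb{t}^r\|e^{-iH_0t}\phi_d(0)\|_- .
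\]

\begin{Theorem}\label{T}
Assume {\bf(H1)}--{\bf(H3)} and {\bf(W1)}--{\bf(W3)}, and let $\e$ and $\rho$ be
sufficiently small. The condition on $\rho$ holds for small $\e$ if either

\smallskip
\z (i) $\eta>1$, or

\z (ii) $0<\eta<1$ and $\Gamma>C\e^m$, where $m\ge2$ and $\eta>(m-2)/m$.

\smallskip
\z Then:

\smallskip
\z a) $H$ has no eigenvalue in $\Delta$.

\smallskip
\z b) The spectrum of $H$ in $\Delta$ is purely absolutely continuous, and
\begin{equation}\label{b}
\|\phi(t)\|_-\le Cw_0(t)\|\Phi_0\|_+
\le C\Gamma^{-1-\eta}\jb{t}^{-1-\eta}\|\Phi_0\|_+ .
\end{equation}

\z c) Let $\|\Phi_0\|_+\le1$ or $\Phi_0=\psi_0$. Then $N=O(1)$, and $N=O(\e)$ if
$\Phi_0=\psi_0$. For all $t\in\RR$,
\begin{equation}\label{c}
\phi(t)=(I+A_W)\Big(a_*(t)\psi_0+e^{-iH_0t}\phi_d(0)\Big)+R(t).
\end{equation}
Here $A_W=(I-K)^{-1}-I$, with $K$ the integral operator (\ref{K}). The function
$a_*(t)$ equals $a_+e^{-i\omega_*t}$ for $t\ge0$ and $a_-e^{-i\bar\omega_*t}$ for
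$t<0$, where $a_\pm=a(0)+O(\e N+\e^2)$. Moreover:
\begin{enumerate}
\item For every $\eta>0$,
\begin{equation}\label{R1}
\|R(t)\|_-\le C\big(\rho\,w_0(t)+\e N\,w_\eta(t)\big).
\end{equation}
\item If $\eta>1$, the amplitudes in $a_*$ can be changed by $O(\e^2)$, and the
frequencies by $O(\e^2\Gamma)$, so that
\begin{equation}\label{R2}
\|R(t)\|_-\le C\big(\e^2w_{\eta-1}(t)+\e N\,w_\eta(t)\big).
\end{equation}
\item $\|A_W\|\le C\e M$ in each of the norms $\sup_t\jb{t}^\beta\|u(t)\|_-$,
$0\le\beta\le r$.
\end{enumerate}
\end{Theorem}

\subsection{Sketch of the proof of Theorem~\ref{T}}

In \S\ref{S3} we obtain (\ref{c}) exactly, with $a$ in place of $a_*$ and no
remainder, and we derive a scalar convolution equation for $a$. In
\S\ref{gamma} the Fourier transform of its kernel is identified with $\e^2F$.
The equation is solved in \S\ref{exp}, and \S\ref{end} collects the estimates.

\subsection{Further results}\label{further}

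The remainder bounds of \cite{CS} are recovered as follows.

\begin{Corollary}\label{Cor}
The term $\e Nw_\eta$ can be dropped from (\ref{R1}) and (\ref{R2}) for
$t\ge1/\e$, and for all $t$ if $N=O(\e)$. In the norm of $\cH_-$:
\begin{enumerate}
\item If $\eta<1$, then $R(t)=O(\e^2\Gamma^{\eta-1})$ as $\e\to0$ with
$t\Gamma>0$ fixed, and $R(t)=O(\e^2\Gamma^{-2}t^{-1-\eta})$ for $t\Gamma\ge1$.
\item If $\eta>1$, then $R(t)=O(\e^2t^{1-\eta})$ for $t\ge\Gamma^{-(1+\eta)/2}$.
With the adjusted parameters of (\ref{R2}) this holds for $t\ge1/\e$, and for
all $t>0$ if $N=O(\e)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $q=\jb{\Gamma t}/\jb{t}\le1$, so that $w_p=q^pw_0$. For $t\ge1/\e$ we have
$q\le\Gamma+1/t\le C\e$. Now use $\e^2+\e^{1+\eta}\le C\rho$, which follows from
(\ref{rho}) and $\Gamma\le C\e^2$, and $w_0\le(\Gamma t)^{-1-\eta}$.
\end{proof}

\z {\bf Remarks on the statement in \cite[Theorem 1]{CS}.}

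\smallskip
\z (i) {\em Hypotheses.} We take ``regularity $\eta$'' to mean the decay
$t^{-1-\eta}$, as required in \cite[\S1.2 and \S3]{CS}. Hypothesis (H5) of that
paper and the norm $|||W|||$ are not needed. The norm (\ref{W2}), by which
\cite{CS} measures the size of the perturbation, replaces $|||W|||$.

\smallskip
\z (ii) {\em The frequency.} Equation (\ref{defF}) is the formula for $\hat a$ in
\cite[\S4.1]{CS}, written for the initial state $\psi_0$. In the notation used
there, $p=-iz$, $s_0=-E_0$, and the function called $F$ corresponds to $iF$. As
in the proof there, the resonance condition refers to the full width
(\ref{Gam}). The explicit formula for $F$ in \cite{CS} involves cutoffs, which
makes no difference; see Remark~\ref{other}.

\smallskip
\z (iii) {\em The operator $A_W$.} The printed $K(I-K)^{-1}-I$ is not small, and
is a misprint for $(I-K)^{-1}-I$. Our $K$ also produces the component $P_1\phi$,
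which is of order $\e$. In \cite{CS} this component is carried by a factor
$\tilde g_\Delta(H)$ that is missing from the final formula.

\smallskip
\z (iv) {\em The remainder.} For $\eta<1$ the tail is stated in \cite{CS} as
$O(\Gamma^{-1}t^{-1-\eta})$. Corollary~\ref{Cor} gives this with the constant
$C\e^2/\Gamma$. Thus it holds for each fixed $\e$, and uniformly if
$\Gamma\asymp\e^2$. In general it is not uniform (\S\ref{ex1}). For $\eta>1$ the
stated bound $O(\e^2t^{1-\eta})$ holds for large $t$, but it is false uniformly
in $t$ and $\e$ if $a_*(t)$ is left as $a(0)e^{-i\omega_*t}$ (\S\ref{ex2}).
Finally, the estimates of \cite{CS} are carried out for $\phi_d(0)=0$, that is,
$N=0$. For general data the terms of order $\e N$ in $a_\pm$ and in $R$ are
really present (\S\ref{ex2}).

\section{Decomposition and isolation of resonant terms}\label{S3}

\subsection{Weights}

Call a positive even function $\nu$ {\em $p$-admissible} if $\nu$ is
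nonincreasing and $\nu/w_p$ is nondecreasing in $|t|$. Since $\Gamma\le1$, the
weights $w_q$ with $q\le p$ and their positive combinations are $p$-admissible.
The weights $\jb{t}^{-\beta}$, $0\le\beta\le r$, are $r$-admissible. Note that
$w_r$ does not involve $\Gamma$.

\begin{Lemma}\label{conv}
(i) If $\nu$ is $p$-admissible, then $w_p*\nu\le2^{r+1}\|w_p\|_{L^1}\,\nu$.

\z (ii) Let $k$ be a scalar or operator valued kernel with
$\|k(t)\|\le\alpha w_p(t)$, where $2^{r+2}\alpha\|w_p\|_{L^1}\le1$. Then
$k^\sharp=k+k*k+\cdots$ satisfies $\|k^\sharp(t)\|\le2\alpha w_p(t)$, and every
bounded solution of $u=v+k*u$ equals $v+k^\sharp*v$.
\end{Lemma}

\begin{proof}
We have $w_p(t/2)\le2^rw_p(t)$, hence $\nu(t/2)\le2^r\nu(t)$. If
$|t-s|\ge|t|/2$, this gives $w_p(s)\nu(t-s)\le2^r\nu(t)w_p(s)$. Otherwise
$|s|\ge|t|/2$, and
\[
w_p(s)\nu(t-s)\le2^rw_p(t)\nu(t-s)\le2^r\nu(t)w_p(t-s).
\]
Integration in $s$ gives (i). By (i), the $j$th term of $k^\sharp$ is at most
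$2^{1-j}\alpha w_p$. As $\|k\|_{L^1}<1$, iterating the equation gives (ii).
\end{proof}

\subsection{The decomposition}

Write $U_0(t)=e^{-iH_0t}$ and $U(t)=e^{-iHt}$. Choose $h\in C_0^\infty(J)$ with
$h=1$ on $\operatorname{supp}g$, and define $\kappa$ by
\[
\hat\kappa(E)=h(E)(E-H_0)^{-1}P_1 .
\]

\begin{Lemma}\label{ker}
We have $\|W\psi_0\|_+\le CM$. As operators on $\cH_-$,
\begin{equation}\label{kb}
\|U_0(t)\pcs W\|+\|\kappa(t)W\|\le CMw_r(t),
\end{equation}
and $\kappa(t)W$ decays faster than any power of $t$. The bounds on $N$ in
Theorem~\ref{T} hold.
\end{Lemma}

\begin{proof}
The first claim is (\ref{W2}) applied to
$W\psi_0=(\lambda_0+c)W(H_0+c)^{-1}\psi_0$. The adjoint of (\ref{W2}) says that
$W=(H_0+c)B$ on $\cD$, where $B:\cH_-\to\cH_+$ has norm at most $M$. The function
$\hat\kappa(E)(H_0+c)$ is smooth and compactly supported, with values in the
bounded operators on $\cH$. Its inverse transform is therefore a Schwartz
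function, which settles $\kappa W$. Next, $\pcs(H_0+c)=\pcs h_1(H_0)$ for some
$h_1\in C_0^\infty$, so
\[
U_0(t)\pcs W=\int\check h_1(s)\,U_0(t-s)\pcs B\,ds .
\]
Now (\ref{LD}) and Lemma~\ref{conv} give (\ref{kb}).

Since $\pcs W$ is bounded, Duhamel's formula extends from $\cD$ to all
$\Phi_0\in\cH$ in the form
\[
U_0(t)\pcs U(s)\Phi_0=U_0(t+s)\pcs\Phi_0
-i\e\int_0^sU_0(t+s-\tau)\pcs W\,U(\tau)\Phi_0\,d\tau .
\]
We have $\|U(\tau)\Phi_0\|_-\le1$, and $w_r(t+s')\le\jb{s}^rw_r(t)$ for
$|s'|\le|s|$. In $\cH_-$, the first term is thus at most $C\jb{s}^rw_r(t)$, and
it vanishes if $\Phi_0=\psi_0$. The second is at most $C\e\jb{s}^{r+1}w_r(t)$.
Integrate against $\check g(-s)$, using $g(H)=\int\check g(-s)U(s)\,ds$.
\end{proof}

The solution $\phi$ satisfies $(i\partial_t-H_0)\phi=\e W\phi$ and
$\check h*\phi=h(H)\phi=\phi$. Also $(i\partial_t-H_0)\kappa=\check hP_1$.
Integrating by parts, we get
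\begin{equation}\label{P1}
\e\,\kappa*W\phi=\big((i\partial_t-H_0)\kappa\big)*\phi=P_1\phi .
\end{equation}
Add to this $P_0\phi=a\psi_0$ and Duhamel's formula for $\pcs\phi$. With
$u_d(t)=U_0(t)\phi_d(0)$, the result is
\begin{equation}\label{dec}
\phi=a\psi_0+u_d+K\phi,
\end{equation}
where
\begin{equation}\label{K}
(Ku)(t)=-i\e\int_0^tU_0(t-s)\pcs Wu(s)\,ds+\e\int_\RR\kappa(t-s)Wu(s)\,ds .
\end{equation}
By (\ref{kb}) and Lemma~\ref{conv}(i), $\|K\|\le C\e M$ in the norm
$\sup_t\|u(t)\|_-/\nu(t)$, uniformly over $r$-admissible $\nu$. For small $\e$
the same is true of $A_W=\sum_{j\ge1}K^j$. This proves item 3 of the theorem.
Since $\phi$ is bounded, it also gives
\begin{equation}\label{exact}
\phi=(I+A_W)(a\psi_0+u_d).
\end{equation}

\subsection{The amplitude equation}

Multiplying (\ref{dec}) by $\theta(t)$ turns it into a convolution equation,
\[
\theta\phi=\theta a\psi_0+\chi+L*(\theta\phi),\qquad
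L(t)=\e\big(-i\theta(t)U_0(t)\pcs+\kappa(t)\big)W,
\]
with source
\[
\chi(t)=\theta(t)u_d(t)+\e\int_\RR\big[\theta(t)-\theta(s)\big]\kappa(t-s)W\phi(s)\,ds .
\]
The bracket vanishes unless $|t-s|\ge|t|$. As $\phi$ is bounded and $\kappa W$
decays rapidly, $\|\chi\|_-\le C(N+\e)w_r$. By Lemma~\ref{conv}(ii),
$\|L^\sharp\|\le C\e w_r$ and
\[
\theta\phi=\theta a\psi_0+\chi+L^\sharp*(\theta a\psi_0+\chi).
\]
Insert this into $ia'=\lambda_0a+\e(W\psi_0,\phi)$. In the sense of distributions
on $\RR$, we find
\begin{equation}\label{amp}
(i\partial_t-\omega)(\theta a)=ia(0)\delta+f*(\theta a)+b,
\end{equation}
where $f=\e(W\psi_0,L^\sharp\psi_0)$ and $b=\e(W\psi_0,\chi+L^\sharp*\chi)$
satisfy
\begin{equation}\label{fb}
|f|\le C\e^2w_r,\qquad|b|\le C(\e N+\e^2)w_r .
\end{equation}

\section{The resonant amplitude}\label{S4}

\subsection{Definition of $\Gamma$}\label{gamma}

We claim that
\begin{equation}\label{Ff}
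\e^2F(E+i0)=\hat f(E),\qquad E\in\Delta .
\end{equation}
Let $z=E+iy$ with $y>0$, and consider on $\cH_-$ the operator
\[
L_z=\e(z-H_0)^{-1}(I-P_0)W
=-i\e\int_0^\infty e^{izt}U_0(t)\pcs W\,dt+\e(z-H_0)^{-1}P_1W .
\]
By Lemma~\ref{ker}, $L_z\to\hat L(E)=O(\e)$ in norm as $y\downarrow0$. Put
$u=(z-H)^{-1}\psi_0$ and $\alpha=(\psi_0,u)$. Applying $I-P_0$ and $P_0$ to
$(z-H_0)u=\psi_0+\e Wu$ gives
\[
u=\alpha\psi_0+L_zu,\qquad(z-\lambda_0)\alpha=1+\e(W\psi_0,u).
\]
Comparing with (\ref{defF}), we obtain
$\e^2F(z)=\e\sum_{j\ge1}(W\psi_0,L_z^j\psi_0)$ for small $y$, and (\ref{Ff})
follows.

By (\ref{fb}), $F$ is continuous and uniformly bounded on $\Delta$. Since
$\Im\alpha^{-1}=y\|u\|^2/|\alpha|^2\ge y$, we have $\Im F\le0$. The intermediate
value theorem now solves (\ref{E0}), and
\begin{equation}\label{root}
\omega_*=\omega+\hat f(E_0).
\end{equation}
The term $j=1$ is the Fermi Golden Rule:
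$\Gamma=\pi\e^2(W\psi_0,\delta(H_0-E_0)(I-P_0)W\psi_0)+O(\e^3)$.

\subsection{Exponential decay}\label{exp}

For $\zeta$ in the disc $|\zeta-\omega_*|\le\Gamma/2$, put
\[
e_\zeta(t)=\theta(t)e^{-i\zeta t},\qquad
\ell_\zeta(b)=\int_{|s|\le1/\Gamma}e^{i\zeta s}b(s)\,ds .
\]
Note that $|e_\zeta|\le Cw_0$. The next lemma says that convolution with
$e_\zeta$ gives a multiple of $e_\zeta$, with an error one step down the scale of
weights.

\begin{Lemma}\label{div}
If $|b|\le w_p$ with $1<p\le r$, then $|\ell_\zeta(b)|\le C$ and
\[
|e_\zeta*b-\ell_\zeta(b)e_\zeta|\le Cw_{p-1}.
\]
\end{Lemma}

\begin{proof}
The first bound holds because $|e^{i\zeta s}|\le C$ for $|s|\le1/\Gamma$. The
difference to be estimated is
\[
\int_{|s|\le1/\Gamma}\big[\theta(t-s)-\theta(t)\big]e^{-i\zeta(t-s)}b(s)\,ds
+\int_{|s|>1/\Gamma}e_\zeta(t-s)b(s)\,ds .
\]
The bracket vanishes unless $t$ lies between $0$ and $s$, and then the
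exponential is bounded. So the first integral is zero for $|t|>1/\Gamma$. For
$|t|\le1/\Gamma$ it is at most $C\int_{|s|\ge|t|}\jb{s}^{-p}ds\le Cw_{p-1}(t)$.
In the second integral $|b|\le(2\Gamma)^pw_0$. By Lemma~\ref{conv} that integral
is at most $C\Gamma^pw_0*w_0\le C\Gamma^{p-1}w_0$. This is at most $Cw_{p-1}$,
since $\Gamma\le\jb{\Gamma t}/\jb{t}$.
\end{proof}

\begin{Proposition}\label{scalar}
Let $u$ be a bounded solution on $\RR$ of
\[
(i\partial_t-\omega)u=ia_0\delta+f*u+b,\qquad
|f|\le C\e^2w_r,\quad|b|\le\beta w_r,\quad|a_0|+\beta\le C .
\]
Suppose that $\rho$ is small and that $\omega_*=E_0-i\Gamma$, with
$0<\Gamma\le1$, satisfies
\begin{equation}\label{approx}
|\omega_*-\omega-\hat f(E_0)|\le C\rho\Gamma .
\end{equation}
Then, for some $a_1=a_0+O(\beta)$,
\begin{equation}\label{s1}
|u-a_1e_{\omega_*}|\le C(\rho w_0+\beta w_\eta).
\end{equation}
If $\eta>1$, then for some $a_2=a_1+O(\e^2)$ and $\zeta=\omega_*+O(\e^2\Gamma)$,
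\begin{equation}\label{s2}
|u-a_2e_\zeta|\le C(\e^2w_{\eta-1}+\beta w_\eta).
\end{equation}
\end{Proposition}

\begin{proof}
For $\zeta$ in the disc and $|s|\le1/\Gamma$ we have
$|e^{i\zeta s}-e^{iE_0s}|\le C\Gamma|s|$. Since
$\min(\Gamma|s|,1)w_r(s)\le2\Gamma w_\eta(s)$, it follows that
\[
|\ell_\zeta(f)-\hat f(E_0)|\le C\e^2\int\min(\Gamma|s|,1)\,w_r(s)\,ds\le C\rho\Gamma .
\]
By (\ref{approx}), the continuous map $\zeta\mapsto\omega+\ell_\zeta(f)$ sends the
disc into itself when $\rho$ is small. It therefore has a fixed point
\[
\zeta=\omega+\ell_\zeta(f),\qquad|\zeta-\omega_*|\le C\rho\Gamma .
\]
With this $\zeta$ the equation becomes
$(i\partial_t-\zeta)u=ia_0\delta+f*u-\ell_\zeta(f)u+b$. Now
$(i\partial_t-\zeta)e_\zeta=i\delta$, and $i\partial_t-\zeta$ annihilates no
nonzero bounded function on $\RR$. Hence
\[
u=a_0e_\zeta-ie_\zeta*b+k*u,\qquad k=-i\big(e_\zeta*f-\ell_\zeta(f)e_\zeta\big).
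\]
Lemma~\ref{div} with $p=r$ gives $|k|\le C\e^2w_\eta$, and also
\[
a_0e_\zeta-ie_\zeta*b=a_1e_\zeta+O(\beta w_\eta),\qquad a_1=a_0-i\ell_\zeta(b).
\]
As $\rho=\e^2\|w_\eta\|_{L^1}$ is small, Lemma~\ref{conv} with $p=\eta$ yields
\begin{equation}\label{sol}
u=a_1\big(e_\zeta+k^\sharp*e_\zeta\big)+O(\beta w_\eta),\qquad
|k^\sharp|\le C\e^2w_\eta .
\end{equation}
By Lemma~\ref{conv}(i), $|k^\sharp*e_\zeta|\le C\rho w_0$. Moreover
$|e_\zeta-e_{\omega_*}|\le C\rho\Gamma|t|e^{-\Gamma|t|/2}\le C\rho w_0$. This
proves (\ref{s1}). If $\eta>1$, then $\rho\asymp\e^2$, and Lemma~\ref{div} applies
to $k^\sharp$ with $p=\eta$. Inserting the result in (\ref{sol}) gives
(\ref{s2}), with $a_2=a_1(1+\ell_\zeta(k^\sharp))$.
\end{proof}

\subsection{Proof of Theorem~\ref{T}}\label{end}

By (\ref{rho}), $\rho=O(\e^2)$ in case (i), and $\rho=O(\e^{2-m(1-\eta)})\to0$ in
case (ii).

By (\ref{amp}), (\ref{fb}) and (\ref{root}), Proposition~\ref{scalar} applies to
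$u=\theta a$ with $\beta=C(\e N+\e^2)$. This controls $a(t)$ for $t\ge0$. For
$t<0$, replace $(H_0,W)$ by $(-H_0,-W)$. This preserves the hypotheses and
reverses time. Since $F(\bar z)=\overline{F(z)}$, it turns $\omega_*$ into
$-\bar\omega_*$. Using $\e^2w_\eta\le C\rho w_0$, we obtain on all of $\RR$
\[
|a-a_*|\le C(\rho w_0+\e Nw_\eta).
\]
If $\eta>1$, (\ref{s2}) gives in the same way
$|a-a_*|\le C(\e^2w_{\eta-1}+\e Nw_\eta)$ for the adjusted $a_*$. By
(\ref{exact}), formula (\ref{c}) holds with
\[
R=(I+A_W)\big((a-a_*)\psi_0\big).
\]
The right sides of (\ref{R1}) and (\ref{R2}) are $r$-admissible weights, so
$I+A_W$ preserves these bounds. This proves c).

In particular $|a|+\|u_d\|_-\le Cw_0$, and (\ref{exact}) gives (\ref{b}). For
$\Phi_0\in\cH_+$ the function $(\Phi_0,U(t)g(H)\Phi_0)$ is then integrable in
$t$. So the spectral measure of $\Phi_0$ is absolutely continuous on $\Delta$.
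Since $\cH_+$ is dense in $\cH$, a) and b) follow. \qed

\begin{Remark}\label{other}
The proof works for any $\omega_*=E_0-i\Gamma$ with $E_0=\lambda_0+O(\e)$,
$0<\Gamma\le C\e^2$ and $\rho$ small that satisfies (\ref{approx}). Condition
(\ref{approx}) is also necessary; compare \cite{JN2}. Indeed, suppose that for
some cutoff $g$ equal to one near $\lambda_0$,
\begin{equation}\label{law}
|(\psi_0,U(t)g(H)\psi_0)-e^{-i\omega_*t}|\le C\rho w_0(t),\qquad t\ge0 .
\end{equation}
Multiply by $e^{iE_0t}$ and integrate over $t\ge0$. The operator
$(E_0-H)^{-1}(I-g(H))$ is uniformly bounded, so (\ref{defF}) and (\ref{Ff}) give
\[
\frac{i}{E_0-\omega-\hat f(E_0)}+O(1)=\frac{1+O(\rho)}{\Gamma}.
\]
As $\Gamma\le C\rho$, this is (\ref{approx}). Now grant the bounds on
$\tilde g_\Delta(H)$ that \cite{CS} needs to define its function $F$. The
amplitude equation of that paper is then of the type treated in
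Proposition~\ref{scalar}, which yields (\ref{law}) for the frequency defined
there. So Theorem~\ref{T} holds with that frequency too.
\end{Remark}

\section{Examples}\label{S5}

These examples justify Remark (iv) of \S\ref{further} and play no part in the
proof. In both, $\lambda_0=0$ and $\psi_0$ spans a summand $\CC$, which may be
thought of as the ground state of an oscillator. We take $(I-P_0)W(I-P_0)=0$ and
$\pcs=h_0(H_0)(I-P_0)$, where $h_0\in C_0^\infty(-\frac12,\frac12)$ equals one on
$J$. Since $A_Wu$ and $u_d$ are orthogonal to $\psi_0$, we have
$(\psi_0,R)=a-a_*$.

Let $v(x)=e^{-|x|^2/2}$ on $\RR^3$. Its spectral density for $-\nabla^2$ is
$2\pi\sqrt\lambda\,e^{-\lambda}$. The function $G(z)=(v,(z+\nabla^2)^{-1}v)$ is
entire in $\sqrt z$, and $G(z)=G(0)-2\pi^2i\sqrt z+O(z)$ with $G(0)$ real.

\subsection{A threshold eigenvalue}\label{ex1}

On $\CC\oplus L^2(\RR^3)\oplus L^2(\RR^3)$ let
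\[
H_0=0\oplus(-\nabla^2)\oplus(-\nabla^2-1),\qquad W\psi_0=(\mu,\,v,\,\e^{1/2}v).
\]
Then (\ref{LD}) holds with $\eta=\frac12$ for $\sigma>\frac32$, and
$F(z)=G(z)+\e G(z+1)$. Choose $\mu=-\e\Re F(0)$, so that $E_0=0$ and
$\Gamma\asymp\e^3$. This is case (ii) with $m=3$.

The function $D(E)=E-\omega-\e^2F(E)$ has no zero on $\operatorname{supp}g$. It is
smooth away from $0$, and near $0$ it is a power series in $\sqrt E$ beginning
with $i\Gamma+2\pi^2i\e^2\sqrt E$. The spectral density of $\psi_0$ is
$-\pi^{-1}\Im D^{-1}$, and its leading singularity is
$-2\pi\e^2\Gamma^{-2}E_+^{1/2}$. For $\Phi_0=\psi_0$, Fourier transformation gives
\[
\lim_{t\to\infty}t^{3/2}|a(t)|=\pi^{3/2}\e^2\Gamma^{-2}.
\]
Thus the factor $\e^2\Gamma^{-2}\asymp\e^{-4}$ in Corollary~\ref{Cor} is attained,
and it cannot be replaced by $\Gamma^{-1}\asymp\e^{-3}$.

\subsection{An eigenvalue inside the continuum}\label{ex2}

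On $\CC\oplus L^2(\RR^3)$ let $H_0=0\oplus(-\nabla^2-1)$ and $W\psi_0=(0,v)$. Now
(\ref{LD}) holds for any given $\eta>1$ if $\sigma$ is large. The spectral density
$\xi(E)=2\pi\sqrt{E+1}\,e^{-E-1}$ of $v$ has $\xi(0)>0$ and $\xi'(0)\ne0$. Also
$\omega_*=\e^2F(0)+O(\e^4)$, with $\Re F(0)=-\mathrm{P.V.}\int\xi(E)E^{-1}dE$.

Take $\Phi_0=\psi_0$. Expanding $U(t)$ to second order in $\e$ and convolving with
$\check g$, we get for fixed $t$
\[
a(t)=1+\e^2\int\frac{g(E)e^{-iEt}-1+iEt}{E^2}\,\xi(E)\,dE+O(\e^3).
\]
Therefore
\[
\lim_{\e\to0}\e^{-2}\Im\big(a(t)-a(0)e^{-i\omega_*t}\big)
=-\mathrm{P.V.}\int g(E)\xi(E)\frac{\sin Et}{E^2}\,dE .
\]
As $t\to\infty$ the right side tends to $-\pi\xi'(0)\ne0$. So a bound
$|a(t)-a(0)e^{-i\omega_*t}|\le C\e^2t^{1-\eta}$ cannot hold uniformly, and an
adjustment as in (\ref{R2}) is needed.

Take instead $\Phi_0=(0,v)$. From $ia'=\e(v,\phi)$ we get, for fixed $t$,
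\[
a(t)-a(0)=-i\e\int_0^t\!\!\int e^{-iEs}g(E)\xi(E)\,dE\,ds+O(\e^2),
\]
whereas $a_*(t)=a_++O(\e^2)$. The double integral is not constant in $t$, so $R$
is of order $\e$ at bounded times, whatever the choice of $a_+$. The real part of
the integral tends to $\pi\xi(0)>0$ as $t\to\infty$. By (\ref{R1}) at a large
fixed $t$, the difference $a_+-a(0)$ is then of exact order $\e$.

\begin{thebibliography}{99}

\bibitem{AP} T. Al-Qaiwani, S. Petrat: On the emergence of exponential decay from
discrete spectra for Friedrichs Hamiltonians. arXiv:2607.29485 (2026)

\bibitem{BDM} R. Bhatia, C. Davis, A. McIntosh: Perturbation of spectral subspaces
and solution of linear operator equations. Linear Algebra Appl. {\bf 52/53},
45--67 (1983)

\bibitem{CGH} L. Cattaneo, G. M. Graf, W. Hunziker: A general resonance theory
based on Mourre's inequality. Ann. Henri Poincar\'e {\bf 7}, 583--601 (2006)

\bibitem{CNW} J. Chover, P. Ney, S. Wainger: Functions of probability measures.
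J. Analyse Math. {\bf 26}, 255--302 (1973)

\bibitem{CJN} H. D. Cornean, A. Jensen, G. Nenciu: Metastable states when the
Fermi Golden Rule constant vanishes. Commun. Math. Phys. {\bf 334}, 1189--1218
(2015)

\bibitem{CS} O. Costin, A. Soffer: Resonance theory for Schr\"odinger operators.
Commun. Math. Phys. {\bf 224}, 133--152 (2001). Our references are to the version
arXiv:math-ph/0012018

\bibitem{Hn} W. Hunziker: Resonances, metastable states and exponential decay laws
in perturbation theory. Commun. Math. Phys. {\bf 132}, 177--188 (1990)

\bibitem{JN} A. Jensen, G. Nenciu: The Fermi Golden Rule and its form at
thresholds in odd dimensions. Commun. Math. Phys. {\bf 261}, 693--727 (2006)

\bibitem{JN2} A. Jensen, G. Nenciu: Uniqueness results for transient dynamics of
quantum systems. Research Report R-2007-11, Aalborg University (2007)

\bibitem{MS} M. Merkli, I. M. Sigal: A time-dependent theory of quantum
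resonances. Commun. Math. Phys. {\bf 201}, 549--576 (1999)

\bibitem{Na} S. V. Nagaev: Large deviations of sums of independent random
variables. Ann. Probab. {\bf 7}, 745--789 (1979)

\bibitem{Or} A. Orth: Quantum mechanical resonance and limiting absorption: the
many body problem. Commun. Math. Phys. {\bf 126}, 559--573 (1990)

\bibitem{SW} A. Soffer, M. I. Weinstein: Time dependent resonance theory. Geom.
Funct. Anal. {\bf 8}, 1086--1128 (1998)

\end{thebibliography}
\end{document}
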